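# On the Euler number and the canonical volume of log manifolds

Claude

*Autonomous unpublished manuscript*

**Introduction**

A *log manifold* $(X,B)$ consists of a connected complex projective manifold $X$ of dimension $n\ge2$ and a reduced divisor $B$ with simple normal crossings, possibly zero. Put
$$U=X\setminus B,\qquad \Omega=\Omega^1_X(\log B),\qquad c_j=c_j(\Omega),\qquad K=c_1=K_X+B .$$
The top Chern number $e=c_n$ equals $(-1)^n\chi_{\rm top}(U)$. When $\Omega$ is nef, every Chern number of $\Omega$ lies between $e$ and $K^n$ (see [**FL**], [**DPS**]). We ask whether these two extremes are comparable, that is, whether the Euler number bounds the volume.

For surfaces the answer is the Miyaoka–Yau inequality $K^2\le 3e$. In higher dimension Yau's inequality concerns $c_2$ instead of $c_n$, and Riemann–Roch bridges the gap in small dimensions. For instance, a smooth threefold in an abelian variety has $K^3\le64\chi(\omega_X)\le32e$. For arbitrary $n$, the theorems on zeros of one-forms in [**Zh**], [**PS**], [**W**] give $e>0$ when $\Omega$ is spanned by global sections and $K$ is big. They give no bound for $K^n$.

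Set $\beta=n(3n-1)/2$. In §2 we prove
$$K^n\le\beta^{\,n-1}e$$
for every log manifold with spanned $\Omega$. This covers submanifolds of abelian varieties, schön subvarieties of tori and complements of essential hyperplane arrangements. Hence those of log general type with a given Euler number have bounded log canonical models. It also follows that all the projective characters of a submanifold of $\mathbb P^N$ are bounded linearly by the Euler numbers of its linear sections.

In §3 we consider manifolds which are finite over an abelian variety, where $\Omega$ need not be nef. We bound $K^n$ in terms of $e$ in several cases, including all finite maps to simple abelian varieties. The case of an arbitrary nef cotangent bundle is not settled here; see (3.6).

The proof starts from the Chern number identity of Libgober and Wood [**LW**], which P. Li [**Li**] combined with the signs of the $\chi(\Omega^p)$ on Kähler hyperbolic manifolds. For $B\ne0$ this identity acquires boundary terms. We remove them by averaging over unitary local systems, a device related to Hirzebruch's abelian coverings [**Hi**]. This bounds $Kc_{n-1}$. We pass to $K^n$ by log concavity on the variety of zeros of one-forms, which was studied in [**FK**] and [**Hu**].

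**§1. Preliminaries**

We collect the known results which will be used.

(1.1) Write $B=\sum B_i$ with $B_i$ prime, and put $B_I=\bigcap_{i\in I}B_i$. Let $\gamma_i\in H_1(U,\mathbb Z)$ be the class of a small loop around $B_i$.

A morphism $\alpha:U\to G$ to a semi-abelian variety will be called *admissible* if it is finite and the classes $\alpha_*\gamma_i$ $(i\in I)$ are linearly independent whenever $B_I\neq\emptyset$. For $B=0$ this only means that $\alpha$ is finite.

(1.2) **Lemma.** *If $\Omega$ is spanned, the quasi-Albanese map $\alpha:U\to G$ is admissible.*

*Proof.* The invariant one-forms on $G$ pull back isomorphically onto $H^0(X,\Omega)$ (see [**I**]). Each of these forms has a constant residue along each $B_i$. At a point $x\in B_I$ the residues map the fibre $\Omega(x)$ onto $\mathbb C^I$, so they map $H^0(X,\Omega)$ onto $\mathbb C^I$. Up to the factor $2\pi\sqrt{-1}$ they are the periods over the $\gamma_i$. Hence the $\alpha_*\gamma_i$ $(i\in I)$ are independent.

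Since $\alpha^*\Omega^1_G\to\Omega^1_U$ is onto, $\alpha$ is quasi-finite. Let $\phi:(C,0)\to X$ be a germ of a smooth curve with $\phi(C\setminus0)\subset U$ and $\phi(0)\in B$. A small loop around $0$ has class $\sum_{i\in I}m_i\gamma_i$, where $I=\{i\mid\phi(0)\in B_i\}$ and $m_i>0$. Its image in $H_1(G,\mathbb Z)$ is nonzero, so $\alpha\circ\phi$ does not extend over $0$. By the valuative criterion $\alpha$ is proper, hence finite.

(1.3) **Generic vanishing** ([**Kr**]; [**KW**] for abelian varieties). *Let $P$ be a perverse sheaf on a semi-abelian variety $G$. For all $\rho$ in a nonempty Zariski open subset of ${\rm Hom}(H_1(G,\mathbb Z),\mathbb C^*)$, the associated local system $L_\rho$ satisfies $H^k(G,P\otimes L_\rho)=0$ for $k\ne0$.*

If $\alpha:U\to G$ is finite, then $\alpha_*\mathbb C_U[n]$ is perverse. So for such $\rho$ we have $H^k(U,\alpha^*L_\rho)=0$ when $k\ne n$.

(1.4) Let $L$ be a unitary local system of rank one on $U$. Write its monodromy along $\gamma_i$ as $\exp(-2\pi\sqrt{-1}\,r_i)$ with $0\le r_i<1$. Deligne's extension of $L\otimes\mathcal O_U$ is a line bundle $\mathcal L$ on $X$ with a logarithmic connection whose residues are the $r_i$.

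*Fact* ([**EV**], [**T**]). *We have $c_1(\mathcal L)=-\sum r_iB_i$ in $H^2(X,\mathbb R)$, and*
$$\dim H^k(U,L)=\sum_{p+q=k}h^q(X,\wedge^p\Omega\otimes\mathcal L).$$

(1.5) *Fact* ([**PS**] for $B=0$, [**W**] in general). *If $K$ is big, every global section of the vector bundle $\Omega$ has a zero on $X$.*

(1.6) Let $M,N$ be nef divisors on an irreducible projective variety of dimension $m$, and put $s_j=M^jN^{m-j}$. Then
$$s_j\,s_0^{\,j-1}\le s_1^{\,j}\qquad(1\le j\le m).$$
Indeed, for ample $M,N$ the sequence $(s_j)$ is positive and log concave by the Khovanskii–Teissier inequalities [**La**; §1.6]. The nef case follows by continuity.

(1.7) Let $V\to H^0(X,\Omega)$ be a linear map, with $\dim V=g\ge n$. Let $\mathbb P$ be the space of lines in $V$ and $\eta$ its hyperplane class. The *variety of zeros*
$$\Lambda=\{(x,[\xi])\in X\times\mathbb P\mid \xi(x)=0\}$$
is the zero scheme of the tautological section of $\Omega\boxtimes\mathcal O(1)$. If it has pure dimension $g-1$, its class is $\sum_i c_{n-i}\eta^i$. In that case
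$$K^j\eta^{g-1-j}\cdot[\Lambda]=K^jc_{n-j}\qquad(0\le j\le\min(n,g-1)).\tag{1.7.1}$$

**§2. Spanned cotangent bundles**

(2.1) Our main result is the following.

**Theorem.** *Let $(X,B)$ be a log manifold of dimension $n$ such that $\Omega^1_X(\log B)$ is spanned. Then*
$$(K_X+B)^n\le\Big(\frac{n(3n-1)}2\Big)^{n-1}(-1)^n\chi_{\rm top}(X\setminus B).$$
*Consequently every Chern number of $\Omega$ lies between $e$ and $\beta^{n-1}e$.*

The key step is an inequality which needs no positivity of $\Omega$.

(2.2) **Proposition.** *If $U$ has an admissible morphism $\alpha:U\to G$, then $e\ge0$ and $Kc_{n-1}\le\beta e$.*

We prove this in (2.3)–(2.5).

(2.3) Let $T={\rm Hom}(H_1(G,\mathbb Z),S^1)$, a compact torus, with its Haar probability measure. For $\rho\in T$, let $\mathcal L_\rho$ and $r_i(\rho)$ be attached to $\alpha^*L_\rho$ as in (1.4). Define
$$a_p(\rho)=(-1)^{n-p}\chi(X,\wedge^p\Omega\otimes\mathcal L_\rho).$$

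A proper Zariski closed subset of the complex character torus meets $T$ in a null set. Thus, by (1.3) and (1.4), almost every $\rho\in T$ satisfies $H^q(X,\wedge^p\Omega\otimes\mathcal L_\rho)=0$ for $p+q\ne n$. For these $\rho$ we have $a_p(\rho)\ge0$.

By Riemann–Roch, $a_p(\rho)$ is a polynomial in the $r_i(\rho)$, so it is bounded and measurable. Its mean value satisfies
$$\bar a_p=\int_Ta_p(\rho)\,d\rho\ \ge0 .$$

(2.4) We compute these mean values. Let $x_1,\dots,x_n$ be the Chern roots of $\Omega$. The residue sequence gives
$$[T_X]=[\Omega^\vee]+\sum_i\big([\mathcal O(B_i)]-[\mathcal O]\big)$$
in the Grothendieck group, so
$${\rm td}(X)=\prod_j\frac{x_j}{\exp(x_j)-1}\ \prod_i\frac{B_i}{1-\exp(-B_i)} .$$
For a variable $t$ we also have
$$\sum_p(-1)^{n-p}\exp(pt)\,{\rm ch}(\wedge^p\Omega)=\prod_j\big(\exp(x_j+t)-1\big).$$
Riemann–Roch therefore reads
$$\sum_pa_p(\rho)\exp\big((p-\tfrac n2)t\big)=\int_X\ \prod_jx_j\frac{\sinh((x_j+t)/2)}{\sinh(x_j/2)}\ \prod_i\varphi(r_i(\rho),B_i),$$
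where
$$\varphi(r,y)=\frac{y\exp(-ry)}{1-\exp(-y)}=1+\sum_{k\ge1}\varphi_k(r)y^k .$$
Since $\int_0^1\varphi(r,y)\,dr=1$, we have $\int_0^1\varphi_k(r)\,dr=0$ for all $k\ge1$.

We claim that the mean value of $\prod_i\varphi(r_i(\rho),B_i)$ in $H^*(X,\mathbb R)$ is $1$. Apart from the constant term, this product is a sum of terms
$$\prod_{i\in I}\varphi_{k_i}(r_i(\rho))\,B_i^{k_i},\qquad I\ne\emptyset,\quad k_i\ge1 .$$
If $B_I=\emptyset$, such a term vanishes. Otherwise the $\alpha_*\gamma_i$ $(i\in I)$ are independent, so evaluation on them is a surjective homomorphism $T\to(S^1)^I$. It carries Haar measure to Haar measure. Hence the $r_i$ $(i\in I)$ are independent and uniformly distributed on $[0,1)$, and the term has mean zero. This proves the claim.

By the addition formula for $\sinh$ we obtain
$$\sum_p\bar a_p\exp\big((p-\tfrac n2)t\big)=\int_X\prod_j\Big(x_j\cosh\frac t2+x_j\coth\frac{x_j}2\,\sinh\frac t2\Big).\tag{2.4.1}$$

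(2.5) Putting $t=0$ in (2.4.1) gives $\sum\bar a_p=e$, so $e\ge0$.

Next we compare the coefficients of $t^2$, using $x\coth(x/2)=2+x^2/6+\cdots$. Choosing the first summand in every factor contributes $ne/8$. Choosing the second summand in exactly one factor gives an odd function of $t$. Choosing it in exactly two factors contributes
$$\frac1{12}\int_X\sum_{j<k}(x_j^2+x_k^2)\prod_{l\ne j,k}x_l=\frac1{12}(Kc_{n-1}-ne).$$
All other choices are divisible by $t^3$. Therefore
$$\sum_p\bar a_p\Big(p-\frac n2\Big)^2=\frac n{12}\,e+\frac16\,Kc_{n-1}.$$
For $B=0$ this is the identity of [**LW**].

Since $\bar a_p\ge0$ and $|p-n/2|\le n/2$, the left side is at most $n^2e/4$. Hence $Kc_{n-1}\le\frac12n(3n-1)e$, which proves (2.2).

(2.6) *Proof of* (2.1). By (1.2) and (2.2) we have $e\ge0$ and $Kc_{n-1}\le\beta e$. We may assume $K^n>0$. A general section of the spanned bundle $\Omega$ has exactly $e$ zeros, so $e>0$ by (1.5).

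Take $V=H^0(X,\Omega)$ in (1.7). Since $\Omega$ is not trivial, $g>n$. Thus $\Lambda$ is a $\mathbb P^{g-n-1}$-bundle over $X$, and it is irreducible of dimension $g-1\ge n$. Apply (1.6) to the nef classes $K$ and $\eta$ on $\Lambda$. By (1.7.1),
$$s_0=e,\qquad s_1=Kc_{n-1},\qquad s_{n-1}=K^{n-1}c_1=K^n .$$
So
$$K^ne^{n-2}\le(Kc_{n-1})^{n-1}\le\beta^{n-1}e^{n-1},$$
and we divide by $e^{n-2}$.

For the last assertion, let $c_J=c_{j_1}\cdots c_{j_r}$ have degree $n$. By Pieri's rule, $c_J-c_n$ and $c_1^n-c_J$ are nonnegative combinations of Schur classes. These are nonnegative on a spanned bundle (see [**FL**], [**DPS**]).

*Remark.* A product of $n$ curves of genus at least two has $K^n=n!\,e$. So the logarithm of the best constant in (2.1) has order $n\log n$.

(2.7) **Corollary.** *Fix $n$ and $e$. The log canonical models of the log manifolds with spanned $\Omega$, big $K$ and these invariants form a bounded family. Those with $B=0$ fall into finitely many deformation types. In particular this holds for the smooth $n$-folds of general type in abelian varieties which have a given Euler number.*

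No bound is imposed on the dimension or the polarization of the abelian variety.

*Proof.* By (2.1) the positive integer $K^n$ takes finitely many values. Log canonical models of fixed dimension and volume with reduced boundary are bounded by [**HMX**].

If $B=0$, then $X$ contains no rational curve, so the big divisor $K$ is ample. Canonically polarized $n$-folds with $K^n$ bounded have finitely many deformation types, by [**KM**] and Matsusaka's big theorem.

(2.8) The theorem also applies to an arbitrary embedded manifold. Let $H$ be very ample on $X$, and let $J$ be the first jet bundle of $\mathcal O(H)$. It is spanned of rank $n+1$, and $c_1(J)=K_X+(n+1)H$ defines the Gauss map.

Let $X_j$ be a general linear section of dimension $j$, with $X_j=\emptyset$ for $j<0$. The classical class formula expresses the polar degrees as
$$\mu_j=c_j(J)H^{n-j}=(-1)^j\big(\chi_{\rm top}(X_j)-2\chi_{\rm top}(X_{j-1})+\chi_{\rm top}(X_{j-2})\big).$$
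For bounds on these and the other projective characters by powers of the degree, see [**Za**].

**Corollary.** *Put $\mu=\sum_{j=0}^n\binom{2n}{n-j}\mu_j$. Then*
$$\mu\le(K_X+(2n+2)H)^n\le\beta^{n-1}\mu .$$
*Every number $c_{j_1}(J)\cdots c_{j_r}(J)H^k$ of total degree $n$ is at most $\beta^{n-1}\mu$.*

*Proof.* General sections $z_0,\dots,z_{2n+1}$ of $\mathcal O(H)$ embed $X$ in $\mathbb P^{2n+1}$, and their divisors form a simple normal crossing divisor $B$. Near a point where $z_0\ne0$, the forms $d\log(z_i/z_0)$ generate a subsheaf of $\Omega$ which contains $\Omega_X^1$ and maps onto $\bigoplus\mathcal O_{B_i}$. So $\Omega$ is spanned.

We have $c(\Omega)=c(\Omega^1_X)(1-H)^{-2n-2}$ and
$$c(\Omega^1_X)=c(J(-H))=\sum_jc_j(J)(1-H)^{n+1-j}.$$
The coefficient of $H^{n-j}$ in $(1-H)^{-n-1-j}$ is $\binom{2n}{n-j}$. Hence $e=\mu$, and (2.1) gives the first assertion. The second follows from
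$$c_{j_1}(J)\cdots c_{j_r}(J)H^k\le c_1(J)^{n-k}H^k\le\big(c_1(J)+(n+1)H\big)^n .$$

**§3. Finite maps to abelian varieties**

From now on $B=0$.

(3.1) **Theorem.** *Let $X$ be of general type, and let $f:X\to A$ be a finite morphism to an abelian variety, not necessarily surjective. Then $e>0$, and the following hold.*

*1) If $\Omega^1_X$ is nef, then $K^n\le\beta^{n-1}e$.*

*2) If $f(X)$ is of general type, then $K^n\le(\beta e)^n$.*

*3) If $f$ is surjective and every component of its branch divisor is ample, then $K^n\le(\beta e)^{n-1}$.*

*In particular $K^n\le(\beta e)^n$ whenever $A$ is simple. In each case there are only finitely many deformation types with given $n$ and $e$.*

Take $V=H^0(A,\Omega_A^1)$ and $g=\dim A$ in (1.7). The variety $\Lambda$ may now be reducible, and we first describe its components.

For a subvariety $Z\subsetneq A$, let $C(Z)\subset A\times\mathbb P$ be the closure of the set of pairs $(z,[\xi])$ such that $z$ is a smooth point of $Z$ and $\xi$ vanishes on $T_zZ$. It is irreducible of dimension $g-1$.

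(3.2) **Lemma.** *Every irreducible component $\Lambda_i$ of $\Lambda$ has dimension $g-1$. It is mapped by $f\times{\rm id}$ onto $C(Z_i)$, where $Z_i$ is its image in $A$.*

*Proof.* Let $Y$ be the image of $\Lambda_i$ in $X$, and let $(x,[\xi])\in\Lambda_i$ be general. By generic smoothness $df(T_xY)=T_{f(x)}Z_i$, and $\xi$ vanishes on this space. So $Z_i\ne A$, and $\Lambda_i$ maps into $C(Z_i)$. This map is finite, whence $\dim\Lambda_i\le g-1$. The opposite inequality holds because $\Lambda$ is locally defined by $n$ equations in $X\times\mathbb P$.

(3.3) The next fact is due to Weissauer [**We**]. We include the short proof.

**Lemma.** *If $C(Z)\to\mathbb P$ is not surjective, then $Z$ is invariant under a nonzero abelian subvariety of $A$.*

*Proof.* Let $\hat C\subset A\times V=T^*A$ be the cone over $C(Z)$, and let $S\subsetneq V$ be its image. For general $\xi\in S$ the fibre $F_\xi\subset A$ has pure dimension $g-\dim S>0$.

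Since $\hat C$ is Lagrangian, $T_\xi S$ annihilates the tangent space at a general point of each component of $F_\xi$. By dimension, that tangent space is the fixed subspace $(T_\xi S)^\perp$. So the components of $F_\xi$ are translates of a nonzero abelian subvariety. There are only countably many abelian subvarieties, so one of them leaves $\hat C$ invariant. It then leaves $Z$ invariant.

(3.4) *Proof of* (3.1). The manifold $X$ contains no rational curve, so $K$ is ample. Write $[\Lambda]=\sum m_i[\Lambda_i]$ with $m_i\ge1$, and put
$$s_{i,j}=K^j\eta^{g-1-j}\cdot[\Lambda_i].$$
These are nonnegative integers. By (3.2), (1.7.1) and (2.2),
$$\sum_im_is_{i,0}=e,\qquad\sum_im_is_{i,1}=Kc_{n-1}\le\beta e.\tag{3.4.1}$$
The map $\Lambda\to\mathbb P$ is surjective by (1.5), so $e>0$.

Suppose that $Z_i$ has finite stabilizer in $A$. Then $s_{i,0}\ge1$ by (3.2) and (3.3), and (1.6) gives
$$s_{i,j}\le s_{i,1}^{\,j}\qquad(1\le j\le g-1).\tag{3.4.2}$$

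In case 2), $f(X)$ has finite stabilizer by Ueno's theorem, and $g>n$. Over the open set where $f$ is an immersion, $\Lambda$ is a $\mathbb P^{g-n-1}$-bundle. Its closure is a component $\Lambda_0$ with $Z_0=f(X)$ and $s_{0,n}=K^n$. Hence $K^n\le s_{0,1}^{\,n}\le(\beta e)^n$.

In case 3) we have $g=n$, and (1.7.1) gives $K^n=\sum m_is_{i,n-1}$. If $s_{i,n-1}\ne0$, the image of $\Lambda_i$ in $X$ is a divisor along which $df$ is degenerate. Then $Z_i$ is a component of the branch divisor. It is ample, so its stabilizer is finite. By (3.4.1) and (3.4.2),
$$K^n\le\sum_im_is_{i,1}^{\,n-1}\le\Big(\sum_im_is_{i,1}\Big)^{n-1}\le(\beta e)^{n-1}.$$

In case 1) we use the theorem of Ross and Toma [**RT**]: for an ample bundle $E$ of rank $n$ and an ample class $h$ on a projective $n$-fold, the numbers $h^jc_{n-j}(E)$ are positive and log concave in $j$. Passing to a Bloch–Gieseker covering, we may apply it to the ample $\mathbb Q$-twist $\Omega\langle\epsilon K\rangle$, with $h=K$ and rational $\epsilon>0$. Letting $\epsilon\to0$ gives $K^ne^{n-2}\le(Kc_{n-1})^{n-1}$, and (3.4.1) finishes the proof.

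If $A$ is simple, every proper subvariety is of general type and every nonzero effective divisor is ample. So 2) or 3) applies. The finiteness assertion follows as in (2.7).

(3.5) *Remark.* For an arbitrary finite $f$, a component $\Lambda_i$ may have $s_{i,0}=0$, and then (1.6) gives no control over it. This happens for a product of curves mapping to a product of elliptic curves. We do not know whether $n$ and $e$ bound $K^n$ for every manifold of general type with finite Albanese map.

(3.6) We expect that one-forms are not essential for the inequality.

**Conjecture.** *For each $n$ there is a constant $C_n$ such that $K^n\le C_ne$ for every log manifold of dimension $n$ with nef $\Omega$.*

Even the implication $K^n>0\Rightarrow e>0$ seems to be unknown in this generality; compare [**LZ**]. Our argument uses the map to a semi-abelian variety both for this implication and for the signs in (2.3).
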